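\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\bfI}{\mathbf{I}}
\newcommand{\sfQ}{\mathsf{Q}}
\newcommand{\sfr}{\mathsf{r}}
\newcommand{\sfR}{\mathsf{R}}
\newcommand{\sfH}{\mathsf{H}}
\newcommand{\sfy}{\mathsf{y}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\End}{\operatorname{End}}
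\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\op}{\mathrm{op}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\ls}[1]{(\!(#1)\!)}
\newcommand{\ud}{{\uparrow/\downarrow}}
\newcommand{\du}{{\downarrow/\uparrow}}
\newcommand{\flip}{(1\,2)}
\newcommand{\dten}[1]{\otimes^{\mathrm D}_{#1}}

\title[The meromorphic $R$--matrix of the Yangian: a short proof]
{A short construction of the meromorphic $R$--matrix of the Yangian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gautam, Toledano Laredo and Wendlandt constructed the universal $R$--matrix of
the Yangian of a semisimple Lie algebra from its Gauss factors. They showed that
it has two meromorphic resummations on finite--dimensional representations, and
that these cannot be replaced by rational commutativity constraints. We give a
short, self--contained proof of these results. The intertwining property of the
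triangular factor is read off from the leading term of one defining relation.
The cabling identities follow from the intertwining equation, because the
shifted coproduct has trivial centraliser. The resummations are Laplace
integrals, and inherit every identity from the formal series. No reduction to
rank one, cocycle identity, separation of points or difference equation is used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
%=====================

\subsection{}\label{ss:main}

Fix a non--zero complex semisimple Lie algebra $\g$, with Casimir tensor
$\Omega$, and a number $\hbar\in\C^\times$. The Yangian $Y=Y_\hbar(\g)$ is a
quantisation of $U(\g[z])$, and the translations $z\mapsto z+s$ lift to Hopf
algebra automorphisms $\tau_s$ of $Y$. We write
\[
\Delta_s=(\tau_s\otimes\id)\circ\Delta,\qquad
\Delta^\op_s=(\tau_s\otimes\id)\circ\Delta^\op
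\]
and, for representations, $V(s)=\tau_s^*V$ and $V_1\otimes_sV_2=V_1(s)\otimes V_2$.

Our subject is the following theorem, which is the main result of Gautam,
Toledano Laredo and Wendlandt \cite[Thms.~7.1--7.4]{GTLW}. Its first part goes
back to Drinfeld \cite[Thm.~3]{D1}.

\begin{thm}\hfill
\begin{enumerate}
\item Exactly one series $\RR(s)\in1+s^{-1}Y^{\otimes2}\ps{s^{-1}}$ satisfies
\begin{gather}
\RR(s)\,\Delta_s(y)=\Delta^\op_s(y)\,\RR(s)\qquad(y\in Y),\label{eq:inter}\\
(\Delta\otimes\id)\RR(s)=\RR_{13}(s)\RR_{23}(s),\qquad
(\id\otimes\Delta)\RR(s)=\RR_{13}(s)\RR_{12}(s).\label{eq:cable}
\end{gather}
It solves the quantum Yang--Baxter equation (QYBE), and
\[
\RR(s)^{-1}=\RR_{21}(-s),\qquad(\tau_a\otimes\tau_b)\RR(s)=\RR(s+a-b).
\]
The series $\RR(s)-1$ has filtration degree $-1$ and symbol
$\hbar\Omega/(s+z-w)$, in the sense of \ref{ss:conv}. In particular,
$\RR(s)=1+\hbar\Omega s^{-1}+O(s^{-2})$.

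\item For all finite--dimensional representations $V_1,V_2$, there are
meromorphic functions $\RR^{\varepsilon}_{V_1,V_2}:\C\to\End(V_1\otimes V_2)$,
$\varepsilon\in\{\uparrow,\downarrow\}$, with the following properties.
\begin{enumerate}
\item $\flip\circ\RR^\varepsilon_{V_1,V_2}(s):V_1(s)\otimes V_2\to V_2\otimes V_1(s)$
is $Y$--linear, and natural in $V_1$ and $V_2$.
\item The QYBE holds, as do the cabling identities
\begin{align*}
\RR^\varepsilon_{V_1\otimes_{s_1}V_2,V_3}(s_2)
&=\RR^\varepsilon_{V_1,V_3}(s_1+s_2)\,\RR^\varepsilon_{V_2,V_3}(s_2),\\
\RR^\varepsilon_{V_1,V_2\otimes_{s_2}V_3}(s_1+s_2)
&=\RR^\varepsilon_{V_1,V_3}(s_1+s_2)\,\RR^\varepsilon_{V_1,V_2}(s_1).
\end{align*}
\item $\RR^\varepsilon_{V_1(a),V_2(b)}(s)=\RR^\varepsilon_{V_1,V_2}(s+a-b)$.
\item $\flip\circ\RR^\uparrow_{V_1,V_2}(-s)\circ\flip=\RR^\downarrow_{V_2,V_1}(s)^{-1}$.
\item For every $m\in\R$, the action $\RR_{V_1,V_2}(s)$ of $\RR(s)$ on
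$V_1\otimes V_2$ is the asymptotic expansion of $\RR^\ud_{V_1,V_2}(s)$ as
$s\to\infty$ in the halfplane $\Re(s/\hbar)\gtrless m$.
\end{enumerate}

\item For each pair $V_1,V_2$, there is a rational function $\sfR_{V_1,V_2}(s)$,
equal to $1$ at $s=\infty$, such that
$\flip\circ\sfR_{V_1,V_2}(s):V_1(s)\otimes V_2\to V_2\otimes V_1(s)$ is
$Y$--linear. However, no family of generically invertible rational functions
satisfies (2a) and the cabling identities in (2b).
\end{enumerate}
\end{thm}

\subsection{}

In \cite{GTLW}, the $R$--matrix is assembled as a product
\begin{equation}\label{eq:gauss}
\RR(s)=\RR^+(s)\,\RR^0(s)\,\RR^-(s),\qquad\RR^+(s)=\RR^-_{21}(-s)^{-1},
\end{equation}
where $\RR^-(s)$ is given by a simple recursion and $\RR^0(s)$ by an explicit
formula. The work lies in three further steps.
\begin{itemize}
\item One shows that $\RR^-(s)$ conjugates $\Delta_s$ to the deformed Drinfeld
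coproduct. This uses a cocycle identity, a reduction to $\mathfrak{sl}_2$, a
formula for $\RR^-(s)$ in that case, and the theorem that finite--dimensional
representations separate the points of $Y$.
\item The meromorphic version of $\RR^0(s)$, and its braiding properties, are
taken from \cite{GTL3}. There, it is obtained from an additive difference
equation, built from a type--by--type inversion of the $q$--Cartan matrix.
\item The cabling identities are verified on representations, by means of the
cocycle identity. They are then lifted to $Y^{\otimes3}$ through asymptotic
expansions and separation of points.
\end{itemize}

As far as we know, this is the only route to the theorem in the literature.
Appel, Gautam and Wendlandt extend it to affine Yangians in \cite{AGW}, where
the first step is again reduced to the rank one result of \cite{GTLW}. They also
note that Drinfeld's cohomological proof of (1) has not been published. The
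descriptions of $\RR(s)$ by the quantum double \cite{W}, and of $\RR^\pm(s)$ by
Theta series \cite{Z}, build on \cite{GTLW}.

\subsection{}

We keep the factorisation \eqref{eq:gauss}, and replace the three steps as
follows.

First, let $D=\Ad\RR^-(s)\circ\Delta_s$. This is an algebra homomorphism, so it
respects the relation (Y3) below. The top power of $s$ in that relation shows
that $D(x^\pm_{i,0})$ has just two weight components, and these only involve the
first step of the recursion for $\RR^-(s)$. This gives \eqref{eq:inter}.

Second, a series which commutes with $\Delta_s(Y)$ has a leading coefficient
which commutes with $Y\otimes Y$. As $Y$ has trivial centre, uniqueness, cabling
and translation invariance all follow from \eqref{eq:inter}. Part (1) is thus
proved without mentioning a representation. Combined with double duals, the same
lemma excludes rational commutativity constraints for every $\g$. The argument
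given in \cite{GTLW} is a computation for $\mathfrak{sl}_2$.

Third, $\RR_{V_1,V_2}(s)$ is Borel summable along both halves of the line
$\R\hbar^{-1}$. Borel summation is an algebra homomorphism, so the identities in
(2) need no separate proof. What remains is meromorphic continuation, which comes
from the integrality of the inverse $q$--Cartan matrix.

The only results on Yangians which we quote are the PBW theorem, the Hopf
structure and, for the second half of (3), the existence of one fundamental
representation.

\subsection{}

Several ingredients are borrowed. The recursion for $\RR^-(s)$ is that of
\cite[\S4.2]{GTLW}. The formula for $\RR^0(s)$ originates with Khoroshkin--Tolstoy
\cite{KT2}, and was made precise in \cite{GTL3} and \cite[\S6]{GTLW}. Our
computation of $\Ad\RR^0(s)$ is a condensed form of the one in \cite[\S6.8]{GTLW}.
Laplace transforms are used in \cite{AGW} to solve the difference equation for
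the abelian $R$--matrix. For quantum groups, the principle that the intertwining
equation implies the cabling identities appears in \cite{KT1}. Lemma
\ref{ss:leading} is a formal counterpart of the generic irreducibility of tensor
products (cf.\ \cite[Thm.~3.10]{GRW}), and Lemma \ref{ss:centre} is proved as in
\cite[\S2]{MNO}. The use of double duals in \ref{ss:norat} is the familiar
crossing symmetry argument (cf.\ \cite{FR,EM}).

\subsection{Outline of the paper}

Section \ref{se:Y} fixes notation. The factors $\RR^-(s)$ and $\RR^0(s)$ are
treated in Sections \ref{se:Rm} and \ref{se:R0}. Parts (1), (2) and (3) of the
theorem are proved in Sections \ref{se:univ}, \ref{se:mero} and \ref{se:rat}
respectively. Appendix \ref{se:app} is not needed for the proof. It recovers the
remaining properties of $\RR^-(s)$ stated in \cite[Thm.~4.1]{GTLW}, and checks
that our functions $\RR^\ud$ are those of \cite{GTLW}.

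\section{The Yangian $Y_\hbar(\g)$}\label{se:Y}
%==============================================

\subsection{}

Let $\h\subset\g$ be a Cartan subalgebra, $\Phi_+$ a set of positive roots,
$\{\alpha_i\}_{i\in\bfI}$ the simple roots, and
$\sfQ_+=\sum_i\Z_{\geq0}\alpha_i$. We identify $\h$ with $\h^*$ by the invariant
form for which short roots have square length $2$, and put
$b_{ij}=(\alpha_i,\alpha_j)$ and $d_i=b_{ii}/2$. Define $\rho^\vee\in\h$ by
$(\alpha_i,\rho^\vee)=1$ for all $i$, and set $\hgt\beta=(\beta,\rho^\vee)$.
Choose root vectors $x^\pm_\alpha\in\g_{\pm\alpha}$ with
$(x^+_\alpha,x^-_\alpha)=1$. Then $[x^+_\alpha,x^-_\alpha]=\alpha$ and
\[
\Omega=\sfr+\Omega_\h+\sfr_{21},\qquad
\sfr=\sum_{\alpha\in\Phi_+}x^-_\alpha\otimes x^+_\alpha,\qquad
\Omega_\h=\sum_{i,j}(b^{-1})_{ij}\,\alpha_i\otimes\alpha_j .
\]

\subsection{The Yangian \cite{D2}}

The algebra $Y$ has generators $\xi_{i,r},x^\pm_{i,r}$ ($i\in\bfI$, $r\geq0$).
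With $\{x,y\}=xy+yx$, the defining relations are
\begin{align}
&[\xi_{i,r},\xi_{j,p}]=0,\tag{Y1}\\
&[\xi_{i,0},x^\pm_{j,p}]=\pm b_{ij}x^\pm_{j,p},\tag{Y2}\\
&[\xi_{i,r+1},x^\pm_{j,p}]-[\xi_{i,r},x^\pm_{j,p+1}]
=\pm\tfrac{\hbar}{2}b_{ij}\{\xi_{i,r},x^\pm_{j,p}\},\tag{Y3}\\
&[x^\pm_{i,r+1},x^\pm_{j,p}]-[x^\pm_{i,r},x^\pm_{j,p+1}]
=\pm\tfrac{\hbar}{2}b_{ij}\{x^\pm_{i,r},x^\pm_{j,p}\},\tag{Y4}\\
&[x^+_{i,r},x^-_{j,p}]=\delta_{ij}\xi_{i,r+p},\tag{Y5}\\
&\textstyle\sum_{\pi\in\mathfrak S_n}
\ad x^\pm_{i,r_{\pi(1)}}\cdots\ad x^\pm_{i,r_{\pi(n)}}(x^\pm_{j,p})=0
\qquad(i\neq j,\ n=1-b_{ij}/d_i).\tag{Y6}
\end{align}
The $\xi_{i,r}$ generate a subalgebra $Y^0$, and the $x^\pm_{i,r}$ subalgebras
$Y^\pm$. Below, $y_r$ stands for any of $\xi_{i,r},x^\pm_{i,r}$.

\subsection{Filtration, shifts and coproduct}\label{ss:facts}

Filter $Y$ by $\deg y_r=r$. The PBW theorem \cite{L} identifies the associated
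graded algebra with $U(\g[z])$, the symbols of $\xi_{i,r}$ and $x^\pm_{i,r}$
being $\alpha_iz^r$ and $x^\pm_{\alpha_i}z^r$. In degree zero this gives
$U(\g)\subset Y$. The adjoint action of $\h$ on $Y$ is semisimple, with weight
spaces $Y_\beta$.

Define a linear map $T:\h\to Y^0$ by
$T(\alpha_i)=\xi_{i,1}-\frac\hbar2\xi_{i,0}^2$. By (Y2) and (Y3),
\begin{equation}\label{eq:T}
[T(h),x^\pm_{i,r}]=\pm(\alpha_i,h)\,x^\pm_{i,r+1}.
\end{equation}
Hence $T(\h)$ and the $x^\pm_{i,0}$ generate $Y$. The shift automorphisms are
given by $\tau_a(y_r)=\sum_k\binom rka^{r-k}y_k$. They fix $\g$, and
$\tau_aT(h)=T(h)+ah$.

Write $\square y=y\otimes1+1\otimes y$. The algebra $Y$ is a Hopf algebra, whose
counit $\epsilon$ kills the generators and whose coproduct is determined by
\begin{equation}\label{eq:Delta}
\Delta(x)=\square x\quad(x\in\g),\qquad
\Delta(T(h))=\square T(h)+\hbar\,[h\otimes1,\sfr]
\end{equation}
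(see \cite{D1} and \cite[\S4]{GNW}). These formulae show that
$\Delta\circ\tau_a=(\tau_a\otimes\tau_a)\circ\Delta$.

The assignment $y_r\mapsto\hbar^ry_r$ is an isomorphism of Hopf algebras
$Y_\hbar(\g)\to Y_1(\g)$ which turns $\tau_s$ into $\tau_{s/\hbar}$. We may
therefore assume, and do from now on, that $\hbar=1$.

\subsection{Series in $s^{-1}$}\label{ss:conv}

We shall work in $Y^{\otimes2}\ls{s^{-1}}$, and extend homomorphisms
$\C[s]$--linearly when needed. This algebra has an involutive automorphism
\[
X(s)^\dagger=X_{21}(-s).
\]
The \emph{left weight} is the weight for $\ad(\h\otimes1)$, and $X[\beta]$ denotes
the component of $X$ of left weight $\beta$, taken coefficientwise.

Let $\FF_k$ be the space of series $\sum_mX_ms^m$ with $\deg X_m\leq k-m$ for all
$m$. Then $\FF_k\FF_l\subset\FF_{k+l}$. An element of $\FF_k$ is said to have
filtration degree $k$. Its symbol is its class modulo $\FF_{k-1}$, a series with
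coefficients in $U(\g[z])\otimes U(\g[w])$.

\subsection{Borel transforms}\label{ss:borel}

Let $\LL$ be the formal Laplace transform, which takes power series in $\zeta$ to
power series in $s^{-1}$ by $\zeta^n/n!\mapsto s^{-n-1}$. It satisfies
\begin{equation}\label{eq:L}
\begin{gathered}
\LL\big(e^{a\zeta}\phi(\zeta)\big)=(\LL\phi)(s-a),\qquad
\LL\big(\phi(-\zeta)\big)=-(\LL\phi)(-s),\\
\LL\Big(\frac{1-e^{a\zeta}}{\zeta}\Big)=\log\Big(1-\frac as\Big).
\end{gathered}
\end{equation}
Set $\xi_i(s)=1+\sum_r\xi_{i,r}s^{-r-1}$, and define $B_i(\zeta)\in Y^0\ps\zeta$ by
$\LL B_i=\log\xi_i(s)$. The coefficient of $\zeta^r/r!$ in $B_i$ has degree $r$
and symbol $\alpha_iz^r$, and is killed by $\epsilon$.

Let $X^\pm_j$ be the space with basis $\{x^\pm_{j,r}\}_{r\geq0}$, and $\sigma$ the
operator $x^\pm_{j,r}\mapsto x^\pm_{j,r+1}$ on it. Finally, put
\[
M_{ij}(\zeta)=\frac{e^{b_{ij}\zeta/2}-e^{-b_{ij}\zeta/2}}{\zeta}.
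\]

\begin{lem}[{\cite[\S2.9]{GTL1}}]
$\ad B_i(\zeta)$ acts on $X^\pm_j$ as $\pm M_{ij}(\zeta)e^{\zeta\sigma}$.
\end{lem}

\begin{proof}
Let $a=b_{ij}/2$ and $x\in X^\pm_j$. Multiplying (Y3) by $s^{-r-1}$, summing over
$r$, and using (Y2) gives
$\xi_i(s)\cdot(s-\sigma\mp a)x=\big((s-\sigma\pm a)x\big)\cdot\xi_i(s)$. Thus
$\Ad\xi_i(s)$ acts as $\frac{s-\sigma\pm a}{s-\sigma\mp a}$. Take logarithms and
use \eqref{eq:L}.
\end{proof}

The space $X^\pm_i\otimes Y^0$ is a module over the commutative algebra
$\C[\sigma]\otimes Y^0$, so the series $\xi_i(s+\sigma)$, expanded in $s^{-1}$,
acts on $(X^\pm_i\otimes Y^0)\ps{s^{-1}}$. Define
\begin{equation}\label{eq:y}
\sfy^\pm_i=\xi_i(s+\sigma)\,(x^\pm_{i,0}\otimes1)
=x^\pm_{i,0}\otimes1+\sum_{r\geq0}(s+\sigma)^{-r-1}x^\pm_{i,0}\otimes\xi_{i,r}.
\end{equation}

\section{The element $\RR^-(s)$}\label{se:Rm}
%============================================

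\subsection{}\label{ss:Rm}

For $h\in\h$, set $\sfH(h)=\square T(h)+s\,h\otimes1$, so that
$\Delta_s(T(h))=\sfH(h)+[h\otimes1,\sfr]$.

\begin{thm}
There is a series $\RR^-(s)=\sum_{\beta\in\sfQ_+}\RR^-_\beta$, with $\RR^-_0=1$ and
$\RR^-_\beta\in(Y^-_{-\beta}\otimes Y^+_\beta)\ps{s^{-1}}$, which has the following
properties.
\begin{enumerate}
\item $\RR^-(s)-1$ lies in $\FF_{-1}$, and has symbol $\sfr/(s+z-w)$.
\item On a tensor product of finite--dimensional representations,
$\RR^-(s)^{\pm1}$ are the expansions of rational functions regular at $\infty$.
\item The homomorphism $D=\Ad\RR^-(s)\circ\Delta_s$ satisfies $D(h)=\square h$ and
\begin{gather}
D(T(h))=\sfH(h),\label{eq:DT}\\
D(x^+_{i,0})=x^+_{i,0}\otimes1+(\sfy^+_i)^\dagger,\qquad
D(x^-_{i,0})=\sfy^-_i+1\otimes x^-_{i,0}.\label{eq:Dx}
\end{gather}
\end{enumerate}
\end{thm}

The proof is given in \ref{ss:rec}--\ref{ss:two}.

\subsection{The recursion}\label{ss:rec}

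Let $\TT=\ad\square T(\rho^\vee)$. For $h=\rho^\vee$, equation \eqref{eq:DT} reads
$[\sfH(\rho^\vee),\RR^-]=\RR^-\,[\rho^\vee\otimes1,\sfr]$. Its component of left
weight $-\beta\neq0$ is equivalent to
\begin{equation}\label{eq:rec}
\RR^-_\beta=(s\hgt\beta-\TT)^{-1}\sum_{\alpha\in\Phi_+}
\hgt\alpha\cdot\RR^-_{\beta-\alpha}\,(x^-_\alpha\otimes x^+_\alpha),
\end{equation}
where $\RR^-_\gamma=0$ for $\gamma\notin\sfQ_+$. We take this as the definition of
$\RR^-_\beta$. By \eqref{eq:T}, $\TT$ preserves $Y^-_{-\beta}\otimes Y^+_\beta$, so
$\RR^-_\beta$ has coefficients in this space. Since $\TT$ raises the filtration by
at most one, $(s\hgt\beta-\TT)^{-1}$ maps $\FF_k$ to $\FF_{k-1}$. By induction,
$\RR^-_\beta\in\FF_{-k}$ unless $\beta$ is a sum of fewer than $k$ positive roots.
In particular, $\sum_\beta\RR^-_\beta$ converges $s^{-1}$--adically.

Modulo $\FF_{-2}$, only the terms with $\alpha=\beta$ contribute to $\RR^-(s)-1$.
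On symbols, $\TT$ acts on $\g_{-\alpha}[z]\otimes\g_\alpha[w]$ as multiplication by
$(w-z)\hgt\alpha$. This proves (1).

On a finite--dimensional space $V_1\otimes V_2$, only finitely many $\RR^-_\beta$
are non--zero, and $\TT$ is a linear operator on $\End(V_1\otimes V_2)$. Hence
\eqref{eq:rec} produces rational functions, and (2) follows.

\subsection{The commuting generators}\label{ss:cartan}

As $\RR^-(s)$ has total weight zero, $D(h)=\square h$. On series of left weight
$\beta$, the operator $\ad\sfH(h)$ equals $s(\beta,h)+\ad\square T(h)$. Looking at
leading coefficients, we see that
\begin{equation}\label{eq:kill}
[\sfH(h),X]=0\ \text{ and }\ (\beta,h)\neq0\quad\Longrightarrow\quad X[\beta]=0.
\end{equation}
The series $D(T(h))$ commutes with $D(T(\rho^\vee))=\sfH(\rho^\vee)$. Its left
weights lie in $-\sfQ_+$, and its component of left weight zero is $\sfH(h)$. So
\eqref{eq:kill} gives \eqref{eq:DT} for every $h$.

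It follows that $D(\xi_{j,r})$ commutes with every $\sfH(h)$, and hence has left
weight zero. Moreover, $D(x^\pm_{j,0})=\square x^\pm_{j,0}+O(s^{-1})$. For $r\geq1$,
\eqref{eq:T} gives
\[
D(x^+_{j,r})=\big(\ad\sfH(\rho^\vee)\big)^rD(x^+_{j,0})
=s^rx^+_{j,0}\otimes1+O(s^{r-1}),
\]
and then (Y5) gives
\begin{equation}\label{eq:Dxi}
D(\xi_{j,r})=s^r\,\alpha_j\otimes1+O(s^{r-1})\qquad(r\geq1).
\end{equation}

\subsection{The left weights of $D(x^\pm_{i,0})$}\label{ss:key}

\begin{lem}
$D(x^\pm_{i,0})[\beta]=0$ unless $\beta=0$ or $\beta=\pm\alpha_i$.
\end{lem}

\begin{proof}
By (Y3) and \eqref{eq:T}, the element $x=x^\pm_{i,0}$ satisfies
\[
(\alpha_i,h)\,[\xi_{j,2},x]\mp\big[\xi_{j,1},[T(h),x]\big]
=\pm\tfrac12b_{ij}(\alpha_i,h)\,\{\xi_{j,1},x\}
\]
for all $j\in\bfI$ and $h\in\h$. Apply $D$. The images of $\xi_{j,1}$, $\xi_{j,2}$
and $T(h)$ have left weight zero, so the resulting identity still holds when
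$D(x)$ is replaced by $D(x)[\beta]$. Suppose that this component is non--zero,
with leading term $Xs^n$. By \eqref{eq:DT} and \eqref{eq:Dxi}, the right--hand
side is $O(s^{n+1})$, while the coefficient of $s^{n+2}$ on the left is
\[
(\beta,\alpha_j)\,(\alpha_i\mp\beta,h)\,X.
\]
This must vanish for all $j$ and $h$, so $\beta=0$ or $\beta=\pm\alpha_i$.
\end{proof}

\subsection{The two remaining components}\label{ss:two}

Since $\alpha_i$ is not a sum of two non--zero elements of $\sfQ_+$, the
components of $D(x^\pm_{i,0})=\RR^-\,\square x^\pm_{i,0}\,(\RR^-)^{-1}$ allowed by
the lemma add up to
\[
D(x^+_{i,0})=\square x^+_{i,0}+[\RR^-_{\alpha_i},x^+_{i,0}\otimes1],\qquad
D(x^-_{i,0})=\square x^-_{i,0}+[\RR^-_{\alpha_i},1\otimes x^-_{i,0}].
\]
By \eqref{eq:rec},
$\RR^-_{\alpha_i}=(s+\sigma\otimes1-1\otimes\sigma)^{-1}(x^-_{i,0}\otimes x^+_{i,0})$.
Expanding in powers of either shift,
\[
\RR^-_{\alpha_i}
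=-\sum_{r\geq0}x^-_{i,r}\otimes(\sigma-s)^{-r-1}x^+_{i,0}
=\sum_{r\geq0}(s+\sigma)^{-r-1}x^-_{i,0}\otimes x^+_{i,r}.
\]
By (Y5) and \eqref{eq:y}, the first expression gives the formula \eqref{eq:Dx} for
$D(x^+_{i,0})$, and the second gives the one for $D(x^-_{i,0})$. \qed

\section{The element $\RR^0(s)$}\label{se:R0}
%============================================

\subsection{}\label{ss:R0}

The matrix $M(\zeta)$ is symmetric and even in $\zeta$, and $M(0)=(b_{ij})$ is
invertible. Let $C(\zeta)=M(\zeta)^{-1}$, and define
\begin{equation}\label{eq:R0}
\Lambda(\zeta)=\sum_{i,j}C_{ij}(\zeta)\,B_i(-\zeta)\otimes B_j(\zeta),\qquad
\RR^0(s)=\exp(\LL\Lambda)\in(Y^0\otimes Y^0)\ps{s^{-1}}.
\end{equation}

\begin{thm}\hfill
\begin{enumerate}
\item $\RR^0(s)-1$ lies in $\FF_{-1}$, and has symbol $\Omega_\h/(s+z-w)$.
\item $\RR^0(s)^\dagger=\RR^0(s)^{-1}$.
\item $\Ad\RR^0(s)\big(D(y)\big)=D(\tau_{-s}y)^\dagger$ for all $y\in Y$.
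\end{enumerate}
\end{thm}

\begin{proof}
(1) The coefficient of $\zeta^n$ in $\Lambda$ has degree $n$, and only $C(0)$
contributes to its symbol. These symbols are the coefficients of
$\Omega_\h e^{\zeta(w-z)}$, whose Laplace transform is $\Omega_\h/(s+z-w)$.

(2) follows from $\Lambda_{21}(-\zeta)=\Lambda(\zeta)$ and \eqref{eq:L}.

(3) Both sides are homomorphisms in $y$, so it is enough to check generators. For
$y=T(h)$, both equal $\sfH(h)$.

By Lemma \ref{ss:borel} and $CM=1$, the operator $\ad\Lambda(\zeta)$ acts on
$X^\pm_i\otimes Y^0$ as the element $\pm e^{-\zeta\sigma}\otimes B_i(\zeta)$ of
$(\C[\sigma]\otimes Y^0)\ps\zeta$. Hence $\ad(\LL\Lambda)$ acts there as
$\pm\log\xi_i(s+\sigma)$, and $\Ad\RR^0(s)$ as $\xi_i(s+\sigma)^{\pm1}$. Thus
$\Ad\RR^0(s)$ maps
\[
x^+_{i,0}\otimes1\mapsto\sfy^+_i,\qquad\sfy^-_i\mapsto x^-_{i,0}\otimes1.
\]
Applying $\dagger$ and using (2), we find that it also maps
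\[
(\sfy^+_i)^\dagger\mapsto1\otimes x^+_{i,0},\qquad
1\otimes x^-_{i,0}\mapsto(\sfy^-_i)^\dagger.
\]
By \eqref{eq:Dx}, it therefore sends $D(x^\pm_{i,0})$ to $D(x^\pm_{i,0})^\dagger$.
\end{proof}

\section{The universal $R$--matrix}\label{se:univ}
%=================================================

In this section, we prove part (1) of Theorem \ref{ss:main}.

\subsection{The intertwining equation}\label{ss:inter}

Set $\RR^+(s)=(\RR^-(s)^\dagger)^{-1}$, and define $\RR(s)$ by \eqref{eq:gauss}.
Since $\Delta^\op_s(y)=\Delta_s(\tau_{-s}y)^\dagger$, we have
\[
\RR^+(s)^{-1}\,\Delta^\op_s(y)\,\RR^+(s)=D(\tau_{-s}y)^\dagger .
\]
So \eqref{eq:inter} is a restatement of Theorem \ref{ss:R0} (3). Unitarity,
$\RR^\dagger=\RR^{-1}$, follows from Theorem \ref{ss:R0} (2). The symbol of
$\RR(s)-1$ is the sum of those of the three factors, namely
$(\sfr_{21}+\Omega_\h+\sfr)/(s+z-w)$. Finally, $\id\otimes\epsilon$ sends each
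factor to $1$, so
\begin{equation}\label{eq:counit}
(\id\otimes\epsilon)\RR(s)=1.
\end{equation}

\subsection{The centraliser of $\Delta_s$}\label{ss:leading}

\begin{lem}
Let $\pi_k:Y\to A_k$, $k=1,2$, be algebra homomorphisms, and assume that the
adjoint action of $\pi_1(\h)$ on $A_1$ is semisimple. If
$Z\in(A_1\otimes A_2)\ls{s^{-1}}$ commutes with $(\pi_1\otimes\pi_2)\Delta_s(Y)$,
then its leading coefficient commutes with $\pi_1(Y)\otimes\pi_2(Y)$.
\end{lem}

\begin{proof}
We omit the $\pi_k$, and write $Z=Z_0s^n+Z_1s^{n-1}+\cdots$. The coefficient $Z_0$
commutes with $\square\g$. The coefficient of $s^{n+1}$ in
$[\Delta_s(T(h)),Z]=0$ shows that it commutes with $\h\otimes1$. It therefore
commutes with $[h\otimes1,\square x^\pm_\alpha]=\pm(\alpha,h)x^\pm_\alpha\otimes1$,
hence with $\g\otimes1$ and $1\otimes\g$, and in particular with
$[h\otimes1,\sfr]$. The coefficient of $s^n$ now reads
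\[
[h\otimes1,Z_1]+[\square T(h),Z_0]=0.
\]
The second term has left weight zero, while the first has no component of left
weight zero. Hence $Z_0$ commutes with $\square T(h)$. By \eqref{eq:T} and (Y5),
$\g\otimes1$, $1\otimes\g$ and $\square T(\h)$ generate $Y\otimes Y$.
\end{proof}

\subsection{}\label{ss:centre}

\begin{lem}
The centre of $Y$ is $\C$.
\end{lem}

\begin{proof}
Passing to associated graded algebras twice, it suffices to show that a
$\g[z]$--invariant element $p\in S(\g[z])$ is constant. Let $\{e_a\}$ be a basis of
$\g$, and choose $N$ such that $p$ only involves the variables $e_az^r$ with $r<N$.
Invariance under $xz^N$, $x\in\g$, means that
\[
\sum_{a,r}\big([x,e_a]z^{N+r}\big)\,\frac{\partial p}{\partial(e_az^r)}=0.
\]
No variable from $z^N\g[z]$ occurs in $p$. So, for each $r$, the tensor
$\sum_ae_a\otimes\partial p/\partial(e_az^r)$ is killed by $\ad x\otimes1$ for all
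$x$. As $\g$ has trivial centre, all partial derivatives of $p$ vanish.
\end{proof}

\begin{cor}
Let $\pi$ be $\id:Y\to Y$ or $\Delta:Y\to Y^{\otimes2}$, and $A$ its target. If
$Z\in(A\otimes Y)\ps{s^{-1}}$ commutes with $(\pi\otimes\id)\Delta_s(Y)$ and
$(\id\otimes\epsilon)Z=1$, then $Z=1$.
\end{cor}

\begin{proof}
Otherwise, the two lemmas put the leading coefficient of $Z-1$ in $A\otimes1$.
But $\id\otimes\epsilon$ kills that coefficient, and is injective on $A\otimes1$.
\end{proof}

\subsection{Uniqueness and translation}

If $\RR'(s)\in Y^{\otimes2}\ps{s^{-1}}$ satisfies \eqref{eq:inter} and
\eqref{eq:counit}, then $\RR'=\RR$, by Corollary \ref{ss:centre} applied to
$\RR^{-1}\RR'$. For an invertible series, \eqref{eq:counit} is obtained by applying
$\id\otimes\id\otimes\epsilon$ to the second identity in \eqref{eq:cable}. This
proves the uniqueness assertion.

Since $(\tau_a\otimes\tau_b)\circ\Delta_s=\Delta_{s+a-b}\circ\tau_b$, and likewise
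for $\Delta^\op_s$, the series $(\tau_a\otimes\tau_b)\RR(s-a+b)$ satisfies
\eqref{eq:inter} and \eqref{eq:counit}. It is therefore equal to $\RR(s)$.

\subsection{Cabling identities and QYBE}\label{ss:cabling}

We use Sweedler's notation. By \eqref{eq:inter}, both $(\Delta\otimes\id)\RR(s)$ and
$\RR_{13}(s)\RR_{23}(s)$ conjugate
\[
(\Delta\otimes\id)\Delta_s(y)=\tau_sy_{(1)}\otimes\tau_sy_{(2)}\otimes y_{(3)}
\qquad\text{to}\qquad
\tau_sy_{(2)}\otimes\tau_sy_{(3)}\otimes y_{(1)}.
\]
By \eqref{eq:counit}, $\id\otimes\id\otimes\epsilon$ sends both to $1$. They are
equal by Corollary \ref{ss:centre}, which proves the first identity in
\eqref{eq:cable}. Permuting its tensor factors gives
$(\id\otimes\Delta)\RR_{21}(-s)=\RR_{21}(-s)\RR_{31}(-s)$. By unitarity, the inverse
of this is the second identity.

Together with translation invariance, \eqref{eq:cable} yields
\begin{equation}\label{eq:cable2}
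\begin{aligned}
(\Delta_{s_1}\otimes\id)\RR(s_2)&=\RR_{13}(s_1+s_2)\RR_{23}(s_2),\\
(\id\otimes\Delta_{s_2})\RR(s_1+s_2)&=\RR_{13}(s_1+s_2)\RR_{12}(s_1)
\end{aligned}
\end{equation}
in $Y^{\otimes3}[s_1]\ps{s_2^{-1}}$ and $Y^{\otimes3}[s_2]\ps{s_1^{-1}}$
respectively. Replacing $\Delta$ by $\Delta^\op$ reverses the order of the factors
on the right. Conjugating the first line by $\RR_{12}(s_1)$, or the second by
$\RR_{23}(s_2)$, therefore gives the QYBE
\[
\RR_{12}(s_1)\RR_{13}(s_1+s_2)\RR_{23}(s_2)
=\RR_{23}(s_2)\RR_{13}(s_1+s_2)\RR_{12}(s_1)
\]
in either expansion of $(s_1+s_2)^{-1}$. \qed

\section{The meromorphic $R$--matrices}\label{se:mero}
%=====================================================

In this section, we prove part (2) of Theorem \ref{ss:main}.

\subsection{Borel summation}\label{ss:sum}

Let $\EE$ be the space of real analytic functions $\phi:\R\to\C$ such that
$|\phi(\zeta)|\leq Ke^{c|\zeta|}$ for some $K,c$. Such a function is determined by
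its Taylor series at $0$, to which $\LL$ can be applied. We call a series
\emph{summable} if it has the form $f=f_0+\LL\phi$, with $f_0\in\C$ and
$\phi\in\EE$. Its two sums are
\[
f^\ud(s)=f_0+\int_0^{\pm\infty}e^{-s\zeta}\phi(\zeta)\,d\zeta
\qquad(\pm\Re s\gg0).
\]
Matrix--valued series are summed entry by entry. The following facts are
classical.

\begin{lem}\hfill
\begin{enumerate}
\item Summable series form an algebra, and both sums are homomorphisms.
\item The expansion of a rational function regular at $\infty$ is summable, and
both sums are equal to that function.
\item If $f$ is summable, so are $f(s+a)$ and $f(-s)$, with sums $f^\ud(s+a)$ and
$f^\du(-s)$.
\item If $f=\LL\phi$ is a summable matrix, so is $\exp f$, with sums $\exp(f^\ud)$.
\end{enumerate}
\end{lem}

\begin{proof}
The space $\EE$ is closed under the convolution
$(\phi*\psi)(\zeta)=\zeta\int_0^1\phi(t\zeta)\psi((1-t)\zeta)\,dt$. Both $\LL$ and
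the two integrals turn it into the product, whence (1). Part (2) reduces by partial
fractions to $\phi=\zeta^ne^{a\zeta}$, and (3) follows from \eqref{eq:L}.

For (4), we have $\exp f=1+\LL\big(\sum_{n\geq1}\phi^{*n}/n!\big)$ and
$\|\phi^{*n}(\zeta)\|\leq K^ne^{c|\zeta|}|\zeta|^{n-1}/(n-1)!$ on $\R$. A bound of
the same form holds on a thin complex rectangle around any interval $[-N,N]$. So
the sum over $n$ has entries in $\EE$, and can be integrated term by term.
\end{proof}

\subsection{The $q$--Cartan matrix}\label{ss:qcartan}

\begin{lem}\hfill
\begin{enumerate}
\item $M(\zeta)$ is positive definite for all $\zeta\in\R$.
\item $C(\zeta)=\zeta\,c(e^{\zeta/2})$, where $c(q)$ is the inverse of the matrix
$(q^{b_{ij}}-q^{-b_{ij}})$. The expansion of $c_{ij}(q)$ at $q=\infty$ lies in
$q^{-d_i-d_j}\big(\delta_{ij}+q^{-1}\Z\ps{q^{-1}}\big)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $i\neq j$ we have $0\leq-b_{ij}<d_i+d_j$, since $\alpha_i+\alpha_j$ has positive
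length.

(1) Write $M_{ij}(\zeta)=b_{ij}\,\psi(b_{ij}\zeta/2)$, with $\psi(x)=\sinh(x)/x$. This
function is even, and log--convex because $(\log\psi)''=x^{-2}-\sinh^{-2}x>0$. With
$m_i=\psi(d_i\zeta)^{1/2}$, it follows that
$\psi(b_{ij}\zeta/2)\leq\psi((d_i+d_j)\zeta/2)\leq m_im_j$, with equality throughout
if $i=j$. For a non--zero real vector $(a_i)$, we get
\[
\sum_{i,j}M_{ij}(\zeta)\,a_ia_j\geq\sum_{i,j}b_{ij}\,m_i|a_i|\,m_j|a_j|>0.
\]

(2) The matrix with entries $q^{-d_i-d_j}(q^{b_{ij}}-q^{-b_{ij}})$ is the identity
plus a matrix over $q^{-1}\Z[q^{-1}]$. Invert it by the geometric series.
\end{proof}

\subsection{Resummation of $\RR^0(s)$}\label{ss:R0sum}

Let $V_1,V_2$ be finite--dimensional representations.

\begin{prop}
The series $\RR^0_{V_1,V_2}(s)$ is summable. Its sums $\RR^{0,\ud}_{V_1,V_2}(s)$
extend to meromorphic functions on $\C$, which are asymptotic to
$\RR^0_{V_1,V_2}(s)$ in every halfplane $\Re s\gtrless m$.
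\end{prop}

\begin{proof}
We may restrict to a joint generalised eigenspace of $Y^0\otimes Y^0$. There, this
algebra acts through a commutative algebra $\C\oplus\NN$, with $\NN$ a nilpotent
ideal. Let $\PP$ be the ring of finite sums
\[
P(\zeta)=\sum_{a\in\C}p_a(\zeta)e^{a\zeta},\qquad p_a\in\Z+\zeta\NN[\zeta].
\]
It is stable under $\zeta\mapsto-\zeta$. Consider the series of the form
\begin{equation}\label{eq:log}
\sum_an_a\log(1-a/s)+\nu(s),
\end{equation}
where the sum is finite, $n_a\in\Z$, and $\nu$ is an $\NN$--valued rational function
vanishing at $\infty$. By \eqref{eq:L} and partial fractions, these are exactly the
series $\LL(P/\zeta)$ with $P\in\PP$ and $P(0)=0$. Since $\NN$ is nilpotent, they are
also exactly the logarithms of the $(\C\oplus\NN)$--valued rational functions equal to
$1$ at $\infty$.

The series $\xi_i(s)=1+[(s-\ad T(\rho^\vee))^{-1}x^+_{i,0},x^-_{i,0}]$ is rational on
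$V_1$ and $V_2$, as observed in \cite[Prop.~3.6]{GTL2}. Hence
$\zeta B_i(\zeta)\otimes1$ and $1\otimes\zeta B_i(\zeta)$ lie in $\PP$, and
\begin{equation}\label{eq:zL}
\zeta\Lambda(\zeta)=\sum_{i,j}c_{ij}(e^{\zeta/2})\,P_{ij}(\zeta),
\qquad P_{ij}\in\PP .
\end{equation}
By Lemma \ref{ss:qcartan}, the even function $C(\zeta)$ is real analytic and bounded
on $\R$. So $\Lambda$ has entries in $\EE$, and $\RR^0_{V_1,V_2}(s)$ is summable by
Lemma \ref{ss:sum} (4).

Fix $m>0$. Truncate the expansions of the $c_{ij}(q)$ at $q=\infty$ at a sufficiently
high order. Their coefficients are integers, so \eqref{eq:zL} becomes
$\zeta\Lambda=P+E$, where $P\in\PP$, and $E$ and all its derivatives are
$O(e^{-m\zeta})$ as $\zeta\to+\infty$. Since $P(0)\in\Z$, we can move
$P(0)e^{-m\zeta}$ from $P$ to $E$, and so assume that $P(0)=0$. Then
$G=E/\zeta=\Lambda-P/\zeta$ has entries in $\EE$, and all its derivatives are
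$O(e^{-m\zeta})$ on $[0,\infty)$. We have
\[
\RR^0_{V_1,V_2}(s)=\exp\LL(P/\zeta)\cdot\exp\LL G,
\]
and the first factor is rational, by \eqref{eq:log}. The function $(\LL G)^\uparrow$
is holomorphic for $\Re s>-m$, and integration by parts gives, for every $n$,
\[
(\LL G)^\uparrow(s)=\sum_{k<n}G^{(k)}(0)s^{-k-1}
+s^{-n}\int_0^\infty e^{-s\zeta}G^{(n)}(\zeta)\,d\zeta .
\]
The last integral is bounded on $\Re s\geq1-m$. Thus $\RR^{0,\uparrow}_{V_1,V_2}(s)$
is meromorphic for $\Re s>-m$, and asymptotic to $\RR^0_{V_1,V_2}(s)$ in
$\Re s\geq1-m$. As $m$ is arbitrary, this settles the case of $\uparrow$. That of
$\downarrow$ follows, since Theorem \ref{ss:R0} (2) and Lemma \ref{ss:sum} give
$\RR^{0,\downarrow}_{V_1,V_2}(s)=\flip\circ\RR^{0,\uparrow}_{V_2,V_1}(-s)^{-1}\circ\flip$.
\end{proof}

\subsection{Resummation of $\RR(s)$}\label{ss:Rsum}

By Theorem \ref{ss:Rm} (2), Lemma \ref{ss:sum} and Proposition \ref{ss:R0sum}, the
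series $\RR_{V_1,V_2}(s)$ is summable, and its sums are the meromorphic functions
\[
\RR^\ud_{V_1,V_2}(s)=\RR^+_{V_1,V_2}(s)\,\RR^{0,\ud}_{V_1,V_2}(s)\,\RR^-_{V_1,V_2}(s).
\]
The outer factors are rational and regular at $\infty$, so (2e) holds.

The other properties are obtained by summing formal identities with Lemma
\ref{ss:sum}, and continuing meromorphically. Naturality holds because $\RR(s)$ has
coefficients in $Y^{\otimes2}$. For $Y$--linearity, sum \eqref{eq:inter} after
dividing it by a power of $s$. For the cabling identities, sum the first line of
\eqref{eq:cable2} in $s_2$ with $s_1\in\C$ fixed, and the second in $s_1$ with
$s_2\in\C$ fixed. Translation invariance gives (2c). Unitarity gives (2d), because
$s\mapsto-s$ exchanges the two sums. Finally, apply naturality to the morphism
$\flip\circ\RR^\varepsilon_{V_1,V_2}(s_1)$ and the identity of $V_3$. By the first
cabling identity and (2c), the result is the QYBE. \qed

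\section{Rational intertwiners}\label{se:rat}
%============================================

In this section, we prove part (3) of Theorem \ref{ss:main}.

\subsection{Existence of a rational intertwiner}

On $V_1\otimes V_2$, equation \eqref{eq:inter} is a linear system with coefficients in
$\C(s)$. Its solutions over $\C\ls{s^{-1}}$ are therefore spanned by rational ones,
and $\RR_{V_1,V_2}(s)=\sum_kf_k(s)X_k(s)$ with $X_k$ rational solutions and
$f_k\in\C\ls{s^{-1}}$. Truncating the $f_k$ at a sufficiently high order gives a
rational solution of the form $1+O(s^{-1})$.

\subsection{Divergence}\label{ss:div}

Fix $k\in\bfI$. By Drinfeld's classification (\cite{D2}, \cite[\S12.1]{CP}), there is a
finite--dimensional irreducible representation $V$ with a vector $v\neq0$ such that
$x^+_{i,r}v=0$ and $\xi_i(s)v=(1+\delta_{ik}d_k/s)v$ for all $i,r$.

\begin{lem}
$\RR_{V,V}(s)$ has zero radius of convergence.
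\end{lem}

\begin{proof}
The factors $\RR^\pm(s)$ fix $v\otimes v$, and
$B_i(\zeta)v=\delta_{ik}\zeta^{-1}(1-e^{-d_k\zeta})v$. So $\RR(s)$ acts on
$v\otimes v$ by the scalar $\exp\LL\big(g(e^{\zeta/2})/\zeta\big)$, where
\[
g(q)=c_{kk}(q)\,(q^{d_k}-q^{-d_k})^2 .
\]
Lemma \ref{ss:qcartan} (2) gives $g(\infty)=1$, and $g(q^{-1})=-g(q)$ gives $g(0)=-1$.
The rational function $g$ therefore has a pole in $\C^\times$, and
$g(e^{\zeta/2})/\zeta$ is not entire. But if $\exp\LL\phi$ converges near $s=\infty$,
then so does $\LL\phi$, and $\phi$ is entire.
\end{proof}

\subsection{Non--existence of rational commutativity constraints}\label{ss:norat}

Suppose that a family $\sfR_{V_1,V_2}(s)$ of generically invertible rational functions
satisfies (2a) and the first cabling identity. The Yangian of a simple factor of $\g$
is a quotient of $Y$, compatibly with $\Delta$ and $\tau_s$, so we may assume that $\g$
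is simple.

By \eqref{eq:Delta}, the antipode satisfies
$S(T(h))=-T(h)-\sum_{\alpha\in\Phi_+}(\alpha,h)\,x^-_\alpha x^+_\alpha$. Hence
\[
S^2(T(h))=T(h)-\sum_{\alpha\in\Phi_+}(\alpha,h)\,\alpha=T(h)-\kappa h,
\]
where $2\kappa\neq0$ is the ratio of the Killing form to $(\cdot,\cdot)$. Thus
$S^2=\tau_{-\kappa}$, and $U^{**}\cong U(-\kappa)$ for every finite--dimensional
representation $U$.

Let $V$ be as in \ref{ss:div}, and $U$ irreducible. The series
$\RR_{U,V}(s)^{-1}\sfR_{U,V}(s)$ commutes with $\Delta_s(Y)$. By Lemma
\ref{ss:leading} and Schur's lemma, its leading coefficient is a scalar. Subtracting
the leading term and repeating, we find that
\[
\sfR_{U,V}(s)=f_U(s)\,\RR_{U,V}(s),\qquad f_U(s)\in\C\ls{s^{-1}}^\times .
\]
Both $\sfR$ and $\RR$ satisfy the first cabling identity. So, for irreducible $U,U'$
and $a\in\C$,
\[
\sfR_{U(a)\otimes U',V}(s)=f_U(s+a)f_{U'}(s)\,\RR_{U(a)\otimes U',V}(s).
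\]
Taking $U=U'=\C$ gives $f_\C=1$, and then $U'=\C$ gives $f_{U(a)}(s)=f_U(s+a)$.
Naturality with respect to the evaluation map $U^*\otimes U\to\C$ gives
$f_{U^*}f_U=1$. Therefore
\[
f_V(s-\kappa)=f_{V^{**}}(s)=f_{V^*}(s)^{-1}=f_V(s).
\]
If the highest non--constant term of $f_V$ were $as^n$, then $f_V(s-\kappa)-f_V(s)$
would have leading term $-n\kappa as^{n-1}\neq0$. So $f_V$ is constant, and
$\RR_{V,V}(s)$ is rational. This contradicts Lemma \ref{ss:div}, and completes the
proof of Theorem \ref{ss:main}. \qed

\appendix
\section{Relation to the Drinfeld tensor product}\label{se:app}
%==============================================================

\subsection{}

Applying $(\pm\ad\sfH(\rho^\vee))^r$ to \eqref{eq:Dx} gives
\begin{equation}\label{eq:Dr}
\begin{aligned}
D(x^+_{i,r})&=\tau_s(x^+_{i,r})\otimes1+\xi_i(\sigma-s)\,(1\otimes x^+_{i,r}),\\
D(x^-_{i,r})&=\xi_i(s+\sigma)\,(\tau_s(x^-_{i,r})\otimes1)+1\otimes x^-_{i,r},
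\end{aligned}
\end{equation}
where, in the first line, $Y^0$ acts on the first tensor factor and $\sigma$ on the
second. These are the expansions at $s=\infty$ of the contour integrals which define
the deformed Drinfeld tensor product $V_1\dten sV_2$ in \cite[\S4.4]{GTL3}. Thus
$\RR^-_{V_1,V_2}(s)$ is a rational isomorphism $V_1\otimes_sV_2\to V_1\dten sV_2$.

The recursion \eqref{eq:rec} is forced by \eqref{eq:DT}. Hence $\RR^-(s)$ is the only
solution of \eqref{eq:DT} with $\RR^-_0=1$ and $\RR^-_\beta$ of weight $(-\beta,\beta)$,
$\beta\in\sfQ_+$. Applying $\tau_a\otimes\tau_b$ to \eqref{eq:rec} replaces $s$ by
$s+a-b$, so $(\tau_a\otimes\tau_b)\RR^-(s)=\RR^-(s+a-b)$.

\subsection{Cocycle equation}

The one assertion of \cite[Thm.~4.1]{GTLW} not yet covered is
\[
\RR^-_{V_1\dten{s_1}V_2,V_3}(s_2)\,\RR^-_{V_1,V_2}(s_1)
=\RR^-_{V_1,V_2\dten{s_2}V_3}(s_1+s_2)\,\RR^-_{V_2,V_3}(s_2).
\]
We argue as in \cite[\S4.6]{GTLW}. By \eqref{eq:DT}, both sides conjugate the action of
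$T(\rho^\vee)$ on $V_1(s_1+s_2)\otimes V_2(s_2)\otimes V_3$ to
\[
H=\Theta+(s_1+s_2)\,\rho^\vee\otimes1\otimes1+s_2\,1\otimes\rho^\vee\otimes1,
\]
where $\Theta$ is the sum of the actions of $T(\rho^\vee)$ on the three factors. Their
ratio therefore commutes with $H$. By \eqref{eq:Dr}, each side is $1$ plus terms of
weights $(-\beta,\beta-\gamma,\gamma)$, with $\beta,\gamma\in\sfQ_+$ not both zero, and
so is the ratio. On such a term, $\ad H$ acts as
$\ad\Theta-s_1\hgt\beta-s_2\hgt\gamma$, which is invertible for generic $s_1,s_2$. The
ratio is thus $1$.

\subsection{Comparison of the resummations}

By uniqueness, the series $\RR^-(s)$ and $\RR(s)$, and hence $\RR^0(s)$, agree with
those of \cite{GTLW}. For a certain integer $\ell>0$, the series
$\RR^0(s+\ell)\RR^0(s)^{-1}$ acts on $V_1\otimes V_2$ as a rational function
$\mathcal A(s)$. The resummations of $\RR^0(s)$ in \cite[\S6.2]{GTLW} are characterised
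as the solutions of $X(s+\ell)=\mathcal A(s)X(s)$ which are holomorphic, invertible and
asymptotic to $1+O(s^{-1})$ for $\pm\Re s\gg0$. By Lemma \ref{ss:sum} and Proposition
\ref{ss:R0sum}, our $\RR^{0,\ud}_{V_1,V_2}(s)$ have these properties. The functions of
\ref{ss:Rsum} are therefore the meromorphic $R$--matrices of \cite[\S7.1]{GTLW}.

\end{document}
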